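\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\nats}{{\mathbb N}}
\newcommand{\ints}{{\mathbb Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\st}{st}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A Morse--Hedlund dichotomy for transitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Morse and Hedlund, an infinite word is ultimately periodic if and only if its factor complexity is bounded. Given a sequence $\omega=(G_n)_{n\geq 1}$ of permutation groups $G_n\subseteq S_n$, Charlier, Puzynina and Zamboni defined the group complexity $p_{\omega,x}(n)$, the number of factors of length $n$ of $x$ up to the action of $G_n$. Their lower bound for aperiodic words reduces to $p_{\omega,x}(n)\geq 2$ when $G_n$ is transitive. We determine exactly which words can have bounded complexity for transitive groups. If the $G_n$ are transitive and do not contain the alternating group, and $p_{\omega,x}$ is bounded, then $x$ is ultimately periodic or, up to a prefix, is the image of a Sturmian word under a sliding block code writing one or two letters at a time. Conversely, each such word has bounded complexity for some such $\omega$. For transitive Abelian groups, exactly the codes writing one letter at a time occur. Thus Abelian complexity is essentially the only transitive group complexity which can be bounded on a word that is neither ultimately periodic nor quasi-Sturmian. As an application, a word is ultimately periodic if and only if it has boundedly many factors of each length $n$ up to the affine maps of $\ints/n\ints$.
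\end{abstract}

\section{Introduction}

The theorem of Morse and Hedlund \cite{MH} has two parts. The first is a dichotomy: an infinite word over a finite alphabet is either ultimately periodic, and has boundedly many factors of each length, or aperiodic, and has at least $n+1$ factors of each length $n$. The second identifies the words on the boundary. They are the Sturmian words, which code irrational rotations of the circle.

Much work has gone into finding what survives when factors are counted differently. Up to Abelian equivalence, Sturmian words are still the aperiodic words of least complexity \cite{CH}, but the dichotomy is lost. Bounded Abelian complexity amounts to being $C$-balanced for some $C$ \cite{RSZ}, a property shared by the Thue--Morse word, the Tribonacci word and every concatenation of the blocks $01$ and $10$. Up to cyclic shifts the dichotomy survives: Cassaigne, Fici, Sciortino and Zamboni \cite{CFSZ} proved that bounded cyclic complexity characterizes ultimately periodic words.

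Charlier, Puzynina and Zamboni \cite{CPZ} placed these notions in one framework. To a sequence $\omega=(G_n)_{n\geq1}$ of subgroups $G_n\subseteq S_n$ they attached the function $p_{\omega,x}$ counting the factors of $x$ of length $n$ modulo $G_n$. They proved that $p_{\omega,x}(n)\geq\epsilon(G_n)+1$ for aperiodic $x$, where $\epsilon(G_n)$ is the number of orbits of $G_n$ on positions, and that equality for all $n$ forces $x$ to be Sturmian. So $p_{\omega,x}$ detects periodicity whenever $\epsilon(G_n)$ is unbounded. For transitive groups, however, the bound is $2$, and it does not distinguish cyclic from Abelian complexity. There is also a third behaviour: for each Sturmian word they constructed $n$-cycles for which its complexity is identically $2$. Later work has treated the reversal group \cite{ACLSS} and the set of values which group complexity can take \cite{LPV}. To our knowledge, the standard cyclic groups and the groups giving Abelian complexity have remained the only transitive groups for which the words of bounded complexity were known.

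In this paper we treat all transitive groups. We show that, once the alternating and symmetric groups are set aside, the only aperiodic words which can have bounded complexity are codings of Sturmian words, and we determine which codings occur. No assumption is made on the word, such as recurrence, nor on the way the groups are embedded in $S_n$. The latter point is the main difficulty, since the groups need have no relation to the order of the positions.

The proof uses what every permutation preserves, the Hamming distance. At suitable prime lengths $G_n$ lies in a conjugate of the affine group. Aperiodicity produces factors at many different small distances from each other. If there are few orbits, many affine maps must then nearly fix one factor, and a sum-product argument confines them to a few cosets of a cyclic group. This recovers a circle rotation from the word. Kesten's theorem on bounded remainder intervals then forces the coding to be Sturmian.

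\section{Main Results}

Let $\A$ be a finite alphabet. We regard $u\in\A^n$ as a function on the set of \emph{positions} $\{0,\ldots,n-1\}$, and $S_n$ as the group of permutations of this set. It acts on $\A^n$ by $(gu)(j)=u(g^{-1}j)$, preserving the Hamming distance $d(u,v)=\Card\{j\,|\,u(j)\neq v(j)\}$. We denote the alternating group by $\Alt_n$. We write $x[s,t)=x_s\cdots x_{t-1}$, and $\Fact_x(n)$ for the set of factors of length $n$ of a word or subshift $x$. For $\omega=(G_n)_{n\geq1}$ with $G_n\subseteq S_n$, let $p_{\omega,x}(n)$ be the number of $G_n$-orbits meeting $\Fact_x(n)$.

If $G_n\supseteq\Alt_n$ and $n>\Card\A$, then $p_{\omega,x}(n)$ is the Abelian complexity. We call $\omega$ \emph{properly transitive} if, for all large $n$, the group $G_n$ is transitive and does not contain $\Alt_n$.

We say that $x\in\A^\nats$ is a \emph{Sturmian coding of width $q$} if there are a finite word $w$, a Sturmian word $s$ and a map $\Phi:\{0,1\}^{k+1}\to\A^q$ such that
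\[x=w\,\Phi(s_0\cdots s_k)\,\Phi(s_1\cdots s_{k+1})\,\Phi(s_2\cdots s_{k+2})\cdots.\]
Such a word has at most $n+O(1)$ factors of length $n$, so if it is aperiodic then it is quasi-Sturmian in the sense of \cite{Cas}. For instance, $s_02s_12s_22\cdots$ has width $2$ but not width $1$, while $s_022s_122\cdots$ has neither width $1$ nor width $2$. Indeed, in a coding of width $q$, a letter occurring infinitely often does so in every residue class modulo any integer coprime to $q$.

\begin{thm}\label{main}
Let $\omega$ be properly transitive and let $x\in\A^\nats$. If $p_{\omega,x}$ is bounded, then $x$ is ultimately periodic or is a Sturmian coding of width $1$ or $2$. If moreover the groups $G_n$ are nilpotent (for instance Abelian) or regular, the width can be taken to be $1$.
\end{thm}

The converse holds in full:

\begin{thm}\label{converse}
Let $x$ be a Sturmian coding of width $1$ or $2$. Then $p_{\omega,x}$ is bounded for some properly transitive $\omega$. In width $1$, each $G_n$ can be taken to be generated by an $n$-cycle.
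\end{thm}

\begin{remark}
The proof of Theorem~\ref{main} uses its hypotheses only at prime lengths. Transitivity cannot simply be dropped, since every word of bounded Abelian complexity has bounded complexity for the groups $S_{\lfloor n/2\rfloor}\times S_{\lceil n/2\rceil}$. We do not classify the words of bounded complexity for intransitive groups.
\end{remark}

We refer to \cite{Lo} for Sturmian words. Put $\T=\mathbb R/\ints$ and $e(\theta)=e^{2\pi i\theta}$. A \emph{step function} on a finite union of circles is a function constant on each of finitely many arcs covering it. We will use the following fact: if $f$ is measurable with values in $\A$, and the set $\{f(\cdot+\theta)\neq f\}$ has measure $O(|\theta|)$ along a sequence of non-zero $\theta\to0$, then $f$ is almost everywhere equal to a step function. Indeed, the indicator functions of its level sets have bounded variation.

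We also need three classical results. The first rests on Burnside's theorem and the classification of finite simple groups; see \cite{Feit} and \cite[Section 3.5]{DM}.

\begin{proposition}\label{prime}
Let $n>23$ be a prime which is not of the form $(r^m-1)/(r-1)$ with $r$ a prime power. Then a transitive subgroup of $S_n$ either contains $\Alt_n$ or is conjugate to a subgroup of the affine group $\AGL_1(\mathbb F_n)$.
\end{proposition}

The second is Vinogradov's theorem in arithmetic progressions \cite{Ay,Zu}.

\begin{proposition}\label{vino}
For each even $m$ there is $c>0$ such that every large $M\equiv-3\pmod m$ has at least $cM^2/\log^3M$ representations as a sum of three primes congruent to $-1$ modulo $m$.
\end{proposition}

The third is due to Hecke and Ostrowski in one direction and to Kesten \cite{Ke} in the other.

\begin{proposition}\label{kesten}
Let $\alpha\in\T$ be irrational and $I$ a half-open arc. The oscillation in $\theta$ of $\Card\{0\leq j<n\,|\,\theta+j\alpha\in I\}$ is bounded independently of $n$ if and only if the endpoints of $I$ differ by a multiple of $\alpha$.
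\end{proposition}

We now establish a series of lemmas leading to Theorem~\ref{main}. Until the end of its proof, $x$ is aperiodic, $\omega$ is properly transitive and $p_{\omega,x}\leq K$. Let $X\subseteq\A^\ints$ be the subshift of words all of whose factors occur infinitely often in $x$.

For $k\geq2$, let $P_k$ be the set of primes $n\equiv-1\pmod{k!}$ for which $G_n$ is conjugate to a subgroup of $\AGL_1(\mathbb F_n)$. By Proposition~\ref{prime}, the last condition excludes $O(\sqrt M\log M)$ primes up to $M$. These take part in $O(M^{3/2}\log M)$ of the representations in Proposition~\ref{vino}. Hence
\begin{equation}\label{basis}
\text{every large }M\equiv-3\!\!\pmod{k!}\text{ is a sum of three elements of }P_k.
\end{equation}
In particular, a subadditive function on $\nats$ which is bounded above on some $P_k$ is bounded above. The numbers of occurrences of a letter in the factors of length $n$ form an interval of integers. Its length is subadditive in $n$ and less than $K$ on $P_2$, so $x$ is $C$-balanced for some $C$. Similarly, $\Card\Fact_x(n)$ is submultiplicative and at most $Kn^2$ on $P_2$, so $x$ has polynomially bounded factor complexity.

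Call an ultrafilter on $P_2$ \emph{admissible} if it contains every $P_k$. For any choice of $n_k\in P_k$, some admissible ultrafilter contains all tails of the sequence $(n_k)$. We fix an admissible ultrafilter and work in the corresponding ultrapower; see \cite{Go} for transfer, internal sets and Loeb measure. The identity map of $P_2$ defines an infinite prime $N$. A quantity is \emph{finite}, or $O(1)$, if it is bounded by an ordinary integer, and is $o(D)$ if its ratio to $D$ is infinitesimal. An internal function with only finite values has a finite bound. We write $\st$ for the standard part. The symbol $\ints$ always denotes the ordinary integers, and $c,r,\varepsilon$ denote ordinary positive reals. The set of $N$ positions and the groups acting on it carry their normalized Loeb measures.

Label the positions by $\mathbb F_N$ in such a way that $G_N\subseteq G=\AGL_1(\mathbb F_N)$. This labelling is unrelated to the order of the positions. Put
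\[\Omega=G\cdot\Fact_x(N),\]
a union of at most $K$ orbits of $G$. Let $U\subseteq G$ be the group of translations. A set of commuting elements of $G$ lies in $U$ or in a point stabilizer. A \emph{basic subgroup} is either $U$ or the group of squares in a point stabilizer. The former has a single orbit on positions; the latter has a fixed point and two regular orbits. Distinct basic subgroups intersect trivially. By admissibility, $(N-1)/2$ has no finite prime divisor. Hence basic subgroups are divisible, and the only roots of unity of finite order in $\mathbb F_N$ are $\pm1$.

We first describe $\Omega$ at finite distances. The \emph{galaxy} of $u\in\Omega$ is the set of $v\in\Omega$ with $d(u,v)$ finite. It is a \emph{line} if it is a finite union of orbits of a group $\gamma^\ints\subseteq G$ and, for some integer $J\geq1$,
\[d(\gamma^lu,u)=J|l|+O(1)\qquad(l\in\ints).\]
In a line, balls of finite radius are finite. Moreover, for each position $j$ not fixed by $\gamma$, the letter $(\gamma^lv)(j)$ has a limit as $l\to+\infty$ which is the same for all $v$ in the line. This is because $v$ changes value only finitely often along $\gamma$ and differs from $u$ in finitely many positions. The next lemma adapts the usual arguments on almost invariant sets from the theory of ends of groups.

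\begin{lemma}\label{line}
Every galaxy has finite diameter or is a line.
\end{lemma}

\begin{proof}
The galaxy of $u$ is a union of at most $K$ orbits of the group $H=\{g\in G\,|\,d(gu,u)\text{ is finite}\}$, so we may assume that $H$ is infinite. Put $B=H\cap U$ if this group is non-trivial, and $B=H$ otherwise. Then $B$ is Abelian and normal in $H$, contains an element $\gamma$ of infinite order, and acts freely outside at most one common fixed point. The word $u$ is constant on all but finitely many $\gamma^\ints$-orbits of positions, and is eventually constant in both directions on the others. Let $J$ be the number of orbits on which the two limits differ. Then $d(\gamma^lu,u)=J|l|+O(1)$.

If $J=0$, then $u$ is at finite distance from a $\gamma$-invariant word $u'$. Two $\gamma$-invariant words at finite distance agree except possibly at the fixed point of $\gamma$. Hence $B$ fixes $u'$. For $g\in H$ the word $gu'$ is then $B$-invariant too, so $d(gu',u')\leq1$. Thus the galaxy has finite diameter.

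If $J\geq1$, then $B$ permutes these $J$ orbits and the stabilizer of each is $\gamma^\ints$. So $\gamma^\ints$ has finite index in $B$. If $B\neq H$, then $B\subseteq U$ is infinite cyclic and normalized by $H$. The multipliers of the elements of $H$ are therefore $\pm1$, and $[H:B]\leq2$. Thus the galaxy is a line.
\end{proof}

For finite $\kappa$, a \emph{$\kappa$-geodesic} is a sequence $(v_i)_{i\in\ints}$ in $\Omega$ such that $d(v_i,v_{i+1})\leq\kappa$ and $d(v_i,v_{i'})\to\infty$ as $|i-i'|\to\infty$.

\begin{lemma}\label{trap}
Let $Y\subseteq X$ be a non-empty subshift and let $\kappa$ be finite. Suppose that every galaxy meeting $\Fact_Y(N)$ has finite diameter or contains a $\kappa$-geodesic made of factors of $Y$. Then there is a finite $R$ such that every word of $\Omega$ at finite distance from $\Fact_Y(N)$ is within $R$ of it. Moreover, $x$ agrees from some index on with an element of $Y$.
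\end{lemma}

\begin{proof}
A $\kappa$-geodesic lies in a line, so $v_i$ is within a bounded distance of some $\gamma^{l_i}u$. The increments of $l_i$ are bounded in terms of $\kappa$ and the line, and $|l_i-l_{i'}|\to\infty$ as $|i-i'|\to\infty$. Hence $l_i$ tends to $+\infty$ in one direction and to $-\infty$ in the other, and the whole line is within a bounded distance of the geodesic. Since there are at most $K$ galaxies up to the action of $G$, this gives $R$.

The distance from $x[t,t+N)$ to $\Fact_Y(N)$ is an internal function of $t\in{}^*\nats$. It vanishes somewhere, changes by at most $1$ at each step, and omits the value $R+1$. So it is at most $R$ for $t=0$. By transfer, infinitely many prefixes of $x$ are within $R$ of a factor of $Y$, and compactness concludes the proof.
\end{proof}

\begin{lemma}\label{noper}
The subshift $X$ contains no periodic word.
\end{lemma}

\begin{proof}
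Suppose that the finite set $\mathcal B$ of words of period $m$ in $X$ is non-empty. Assume first that some $y\in X$ differs from some $b\in\mathcal B$ in a finite non-zero number of places. Shifting $y$ by multiples of $m$, we see that each factor of $b$ of length $N$ has infinitely many words of $\Omega$ within a fixed finite distance. Its galaxy is not a line, so it has finite diameter. Lemma~\ref{trap}, applied to the orbit of $b$, shows that $x$ is ultimately periodic, a contradiction.

So there is no such $y$. Let $b\in\mathcal B$. The word $x$ contains every factor of $b$ infinitely often, while $x_i\neq x_{i+m}$ for infinitely many $i$. By compactness there are $y^+,y^-\in X\setminus\{b\}$ agreeing with $b$ on a left and on a right half-line respectively. Each differs from $b$ in infinitely many places. Let $N_0\in[0,m)$ be the residue of $N$ modulo $m$, and put
\[v_0=b[0,N),\qquad v_i=y^+[im+N_0-N,\,im+N_0),\qquad v_{-i}=y^-[-im,\,N-im)\qquad(i\geq1).\]
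The word $v_i$ differs from $v_0$ only at finite distance from the right end, and $v_{-i}$ only at finite distance from the left end. Thus $d(v_i,v_{-i'})=d(v_i,v_0)+d(v_0,v_{-i'})$ for $i,i'\geq1$, and both terms tend to infinity. The galaxy of $v_0$ is therefore a line. Write $v_i=\gamma^{l_i}f_i$ with the $f_i$ in a finite set. Then $|l_{\pm i}|\to\infty$ and $|l_i-l_{-i'}|=|l_i|+|l_{-i'}|+O(1)$. After inverting $\gamma$ if necessary, we get $l_i\to+\infty$ and $l_{-i}\to-\infty$. Hence $v_i(j)$ is eventually constant as $i\to+\infty$, for all positions $j$ but at most one. Applying this to the last $2m$ positions shows that $y^+$ has period $m$ on a right half-line. Likewise $y^-$ has period $m$ on a left half-line.

Let $Y$ be the union of $\mathcal B$ and the orbits of one pair $y^\pm$ for each $b\in\mathcal B$. Each $y^\pm$ agrees with one element of $\mathcal B$ far to the left and with a different one far to the right. So $Y$ is closed, and the sequences $(v_i)$ above are geodesics. A factor $y^\pm[t,t+N)$ is at finite distance from a factor of $\mathcal B$, unless $-t$ and $t+N$ are both positive infinite. In that case the words $y^\pm[t+im,t+im+N)$, $i\in\ints$, form a geodesic. A single $\kappa$ serves for all these geodesics. By Lemma~\ref{trap}, $x$ is again ultimately periodic.
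\end{proof}

From now on $Y$ is a minimal subshift of $X$ and $\F=\Fact_Y(N)$. We next study $\Omega$ at distances comparable to $N$. Put $\rho(u,v)=\st(d(u,v)/N)$, and let $\overline\Omega$ be the metric space obtained by identifying words with $\rho(u,v)=0$. The image in $\overline\Omega$ of an internal set is complete.

Given $y\in{}^*Y$, write $u_t=y[t,t+N)$. For $s,t\in\ints$, the number $\rho(u_s,u_t)$ depends only on $s-t$. It is positive if $s\neq t$, since $Y$ is minimal and not periodic. So the closure $Z(y)$ of $\{u_t\,|\,t\in\ints\}$ in $\overline\Omega$ is an infinite Abelian group with an invariant metric. Its zero is $u_0$, and $u_1$ generates a dense subgroup.

As $G$ is $2$-transitive, it acts irreducibly on the functions of mean zero. For internal $\varphi,\psi$ of mean zero, Schur's orthogonality relations give
\begin{equation}\label{schur}
\frac1{|G|}\sum_{g\in G}|\langle g\varphi,\psi\rangle|^2=\frac{\|\varphi\|^2\|\psi\|^2}{N-1}.
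\end{equation}
For $u\in\F$ put
\[S(u,r)=\{g\in G\,|\,d(gu,u)\leq rN\},\qquad\beta(u,D)=\Card\{v\in\Omega\,|\,d(u,v)\leq D\}.\]
Some letter has frequency in $u$ bounded away from $0$ and $1$. Let $\varphi$ be its indicator function minus the mean. For small $r$ we have $\langle g\varphi,\varphi\rangle\geq\|\varphi\|^2/2$ on $S(u,r)$, so \eqref{schur} yields $r_0>0$ with
\begin{equation}\label{small}
|S(u,r_0)|\leq4N.
\end{equation}
If $v$ and $gv$ are both within $rN$ of $u$, then $g\in S(u,2r)$. In particular $\beta(u,rN)\leq K|S(u,2r)|$. Let $\nu$ be the image in $\overline\Omega$ of the Loeb measure giving each word of $\Omega$ the weight $1/N$.

The first half of the next proof is the pivot argument of Glibichuk and Konyagin \cite{GK}, in the form used by Helfgott for the affine group \cite[Propositions 4.7 and 4.8]{He}. The passage to a compact group is in the spirit of \cite{Hr}.

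\begin{lemma}\label{model}
Let $u\in\F$ satisfy $\beta(u,rN)\neq o(N)$ for every $r$. Then there is a basic subgroup $\Gamma$ such that the image $\G$ of $\Gamma u$ is a neighbourhood of $u$ in $\overline\Omega$. As a quotient of $\Gamma$, it is a compact connected Abelian group with invariant metric $\rho$. Near $u$, the measure $\nu$ is at most a constant times the Haar measure $\mu$ of $\G$.
\end{lemma}

\begin{proof}
Let $r=r_0/41$ and $S=S(u,r)$. This set is symmetric, contains the identity, and has at least $cN$ elements for some $c\leq1$. We claim that it is covered by finitely many right cosets of a basic subgroup. This is clear if its elements commute. Otherwise let $M$ be the set of their multipliers, and let $B$ be the set of $b\in\mathbb F_N$ such that translation by $b$ lies in $S^4$. Then $|M||B|\geq|S|$, and a commutator gives a non-zero $b_0\in B$. Put
\[\Xi=\{(b-b')/(a-a')\,|\,b,b'\in B,\ a,a'\in M,\ a\neq a'\}.\]
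There is $\xi\in\Xi\cup(\Xi+b_0)$ with $|B+\xi M|\geq cN/2$. Indeed, if $\Xi\neq\mathbb F_N$, then some $\xi\in\Xi+b_0$ lies outside $\Xi$ because $N$ is prime, and all the sums $b+\xi a$ are distinct. If $\Xi=\mathbb F_N$, averaging gives a $\xi$ for which $b+\xi a=b'+\xi a'$ has at most $|M||B|+|M|^2|B|^2/N$ solutions, and the Cauchy--Schwarz inequality applies.

Write $\xi=(b-b')/(a-a')+\iota b_0$ with $\iota\in\{0,1\}$. The elements of $(a-a')(B+\xi M)$ have the form
\[(a-a')b''+(b-b')a''+\iota(a-a')a''b_0\qquad(a''\in M,\ b''\in B).\]
Conjugating a translation by an element of $S$ multiplies it by the multiplier of that element. So $S^{40}$ contains at least $cN/2$ translations, and $|S^{41}|\geq c|M|N/2$. By \eqref{small}, $M$ is finite. This proves the claim, with the subgroup $U$.

Let $\Gamma$ be given by the claim. The words of $\Omega$ within $rN/2$ of $u$ lie in finitely many $\Gamma$-orbits. Each of these is at positive $\rho$-distance from $u$ or contains a word $f$ with $\rho(f,u)=0$. So near $u$, every word of $\Omega$ has the form $gf$, with $g\in\Gamma$ and $f$ one of finitely many words at $\rho$-distance $0$ from $u$. It follows that $\G$ is a neighbourhood of $u$, and that $\nu$ is locally at most a constant times the image of the measure of $\Gamma$. This image is invariant and, by hypothesis, gives positive mass to every ball. Thus $\G$ is totally bounded, hence compact, and the image is $\mu$. Finally, a divisible compact Abelian group is connected.
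\end{proof}

Call $u\in\F$ \emph{thick} if it is not isolated in $\overline\Omega$ and $\limsup_{r\to0}\st\big(\beta(u,rN)/(rN)\big)>0$. This depends only on the $G$-orbit of $u$, and it implies the hypothesis of Lemma~\ref{model}.

\begin{lemma}\label{circle}
If $u$ is thick, then $\G\cong\T$. Let $\chi:\Gamma\to\T$ be the quotient map. For each regular orbit $\Gamma j$ there is a step function $f$ with $u(gj)=f(\chi(g))$ for almost all $g\in\Gamma$. A neighbourhood of $u$ in $\overline\Omega$ is isometric to an interval.
\end{lemma}

\begin{proof}
Fix a letter, and let $\varphi$ be the indicator function of the set of $g\in\Gamma$ for which $u(gj)$ is this letter. Translating $\varphi$ by $g$ changes it by at most $2\rho(gu,u)$ in $L^1$. So the average of its translates by $\Gamma\cap S(u,r)$ defines a Lipschitz function on $\G$, and these averages tend to $\varphi$ in $L^1$ as $r\to0$. Thus on each regular orbit, $u$ is given by a measurable function $f:\G\to\A$. The norm $\|z\|=\rho(z,u)$ on $\G$ is the average of $\mu\{f(\cdot+z)\neq f\}$ over these one or two functions.

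A character $\psi$ of $\G$ occurring in the Fourier series of a level set of some $f$ satisfies $|\psi(z)-1|\leq C_\psi\|z\|$. These characters separate points, so they generate the dual group, and every character satisfies such a bound. Let $B_r=\{\|z\|\leq r\}$. By thickness and Lemma~\ref{model}, $\mu(B_r)\geq cr$ along a sequence $r\to0$. Two independent characters would give $\mu(B_r)=O(r^2)$. So the dual group, which is non-trivial and torsion-free, has rank one. Fix $\psi\neq1$. If $\psi=\psi_1^m$ with $m\geq1$, then for small $r$ we have $|\arg\psi_1|=|\arg\psi|/m$ on $B_r$, whence $\mu(B_r)\leq C_\psi r/m$. So $m$ is bounded, the dual group is cyclic, and $\G\cong\T$.

The bound $\mu(B_r)\geq cr$ now gives $\|\theta\|=O(|\theta|)$ along a sequence of non-zero $\theta\to0$. So the functions $f$ are step functions, and $\|\theta\|$ is proportional to $|\theta|$ for small $\theta$.
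\end{proof}

The next lemma, which produces thick words, is the combinatorial core of the argument.

\begin{lemma}\label{dicho}
At least one of the following holds.
\begin{enumerate}
\item[(a)] There is $y\in{}^*Y$ such that $u_t$ is thick for all $t\in\ints$.
\item[(b)] For every $\varepsilon$ there is a finite $Q\geq1$ such that $\rho(u_s,u_t)\leq\varepsilon$ for all $y\in{}^*Y$ and all $s,t\in{}^*\ints$ with $s\equiv t\pmod Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta=\{d(u,v)\,|\,u,v\in\F\}$, and let $D$ be maximal with $\{0,\ldots,D\}\subseteq\Delta$. Since $Y$ has right special factors, $D\geq1$. Join two words of $\F$ if their distance is at most $D$, and consider the internal connected components of this graph. Call $u'$ a \emph{successor} of $u$ if $u$ and $u'$ are the prefix and the suffix of a factor of $Y$ of length $N+1$. Passing to successors changes a distance by at most $1$. As $D+1\notin\Delta$, two words are joined if and only if their successors are. Hence taking successors permutes the components, cyclically by minimality, and the diameters of consecutive components differ by at most $1$.

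Suppose that all the diameters are $o(N)$. By transfer, for each $\varepsilon$ there are finite $n$ and $Q$ such that $d(y[s,s+n),y[t,t+n))\leq\varepsilon n$ whenever $y\in Y$ and $s\equiv t\pmod Q$. Cutting into blocks of length $n$ gives (b).

Otherwise, since the diameters form an interval contained in $\Delta$, there is $\varepsilon$ such that one of two cases occurs.
\begin{enumerate}
\item The set $\Delta$ contains all integers between some $o(N)$ and $\varepsilon N$. In this case call $u\in\F$ \emph{bad} if it is not thick.
\item We have $D=o(N)$, and every component has diameter at least $\varepsilon N$. In this case call $u\in\F$ \emph{bad} if $\beta(u,D)=o(D)$.
\end{enumerate}
Let $\Delta'$ be the set of distances from bad words to words of $\Omega$. It is internal, as the bad words are the factors lying in certain of the finitely many $G$-orbits. The orbit of $u$ contributes at most $\beta(u,D')$ elements to $\Delta'\cap[0,D']$, for any $D'$. So in Case~1 the proportion of $[rN/2,rN]$ covered by $\Delta'$ tends to $0$ with $r$; isolated words contribute nothing there for small $r$. In Case~2, $\Delta'$ is empty if $D$ is finite, and covers an infinitesimal proportion of $[0,D]$ otherwise. In either case, some $d(u,v)\in\Delta$ differs from no element of $\Delta'$ by a finite amount. Write $u=y[0,N)$ and $v=y'[0,N)$ with $y,y'\in{}^*Y$. For $t\in\ints$, the distance from $u_t$ to $y'[t,t+N)$ is within $|t|$ of $d(u,v)$. So no $u_t$ is bad.

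It remains to show that in Case~2, a word $u$ with $\beta(u,D)\geq cD$ is thick. The distance between $G$-orbits satisfies the triangle inequality, and there are at most $K$ orbits. Hence every $v$ in the component of $u$ is within $(K-1)D$ of $Gu$, so that $\beta(v,KD)\geq cD$. For each $i\leq\varepsilon N/(10KD)$, this component contains a word whose distance from $u$ lies in $[4KDi,4KDi+D]$. The balls of radius $KD$ about these words are disjoint. So $u$ is not isolated, and $\beta(u,rN)\geq crN/(5K)$ for small $r$.
\end{proof}

\begin{lemma}\label{noodo}
Alternative (b) of Lemma~\ref{dicho} is impossible.
\end{lemma}

\begin{proof}
There is $y\in{}^*Y$ for which the words $u_t$, $0\leq t<N/4$, are distinct. Indeed, take any $y$ and suppose that $u_s=u_t$ with $0\leq s<t<N/4$. Put $m=t-s$. By Lemma~\ref{noper} there is a least $i\geq t+N$ with $y_i\neq y_{i-m}$. The words $u_{t'}$ with $i-N<t'\leq i-N/2$ first break the period $m$ at different positions, so a shift of $y$ will do.

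Assume (b). Then $Z=Z(y)$ is compact, has open subgroups of arbitrarily small diameter, and contains $u_t$ for every $t\in{}^*\ints$, with $u_{t+1}=u_t+u_1$. Giving weight $1/N$ to each $u_t$ with $0\leq t<N/4$ defines a non-zero invariant measure $\nu_0\leq\nu$ on $Z$. So Lemma~\ref{model} applies to $u_0$. The group $\G$ is non-trivial because $Z$ is infinite and compact. Fix a non-trivial character $\psi$ of $\G$. Choose an open subgroup $V$ of $Z$ so small that it is a subset of $\G$, that $|\arg\psi|<1$ on $V$, and that $\nu_0|_V$ has a bounded density $\varphi$ with respect to $\mu$.

Let $B_r$ be the ball of radius $r$ about $0$ in $\G$, and use the addition of $\G$ from now on. As $V$ has a transitive group of isometries preserving $\nu_0$, the ratio
\[a(r)=\nu_0(V\cap(z+B_r))/\mu(B_r)\]
is the same for all $z\in V$. It is the average of $\varphi$ over $z+B_r$, and these averages tend to $\varphi$ in $L^1(\mu)$. Hence $a(r)$ tends to a constant $a>0$, and $\varphi=a$ almost everywhere on $V$.

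Now take $z\in V$ maximizing $\arg\psi$. For small $r$, the set $V\cap(z+B_r)$ is contained in $z+\{z'\in B_r\,|\,\arg\psi(z')\leq0\}$. This set has measure $\mu(B_r)/2$, since $B_r$ is symmetric and $\ker\psi$ is null in the connected group $\G$. Thus $a(r)\leq a/2$, a contradiction.
\end{proof}

An \emph{eigenfunction} of a basic subgroup $\Gamma$ is a bounded measurable function on positions which each $g\in\Gamma$ multiplies by a scalar, almost everywhere. Lifting to an internal function and averaging over $\Gamma$ shows that an invariant function is almost everywhere constant on each orbit.

\begin{lemma}\label{orth}
Eigenfunctions of mean zero of distinct basic subgroups are orthogonal.
\end{lemma}

\begin{proof}
Let $\varphi,\varphi'$ be such eigenfunctions of $\Gamma\neq\Gamma'$. Then $|\langle g\varphi,\varphi'\rangle|=|\langle\varphi,\varphi'\rangle|$ for all $g\in\Gamma'\Gamma$, a set of at least $|G|/5$ elements. Apply \eqref{schur} to internal lifts.
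\end{proof}

\begin{lemma}\label{recur}
If $y$ is as in alternative (a) of Lemma~\ref{dicho}, then $Z(y)$ is not discrete.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{circle} to one thick word in each $G$-orbit containing one, and transport the result by $G$. We obtain $\Gamma_t$ and $\chi_t$ for each $u_t$, with step functions drawn, up to rotation, from a fixed finite list. Suppose that $Z(y)$ is discrete. The words having a given pair $(\Gamma,\chi)$ are parametrized by choices from this list and at most two rotations. As the $u_t$ are uniformly separated, there is a finite $M$ such that each pair occurs for at most $M$ values of $t$.

View the letters as the basis vectors of $\mathbb R^\A$, and let $\xi_t$ be $u_t$ minus its mean. The shift of positions induces a unitary operator $T$ with $T\xi_t=\xi_{t+1}$. Since $x$ is $C$-balanced, sums of consecutive $\xi_t$ are bounded. So the $\xi_t$ are not pairwise orthogonal, and $\langle\xi_t,\xi_{t+k}\rangle\neq0$ for some $k\geq1$ and all $t$. Expanding the step functions in Fourier series writes $\xi_t$ as a sum of eigenfunctions of $\Gamma_t$ of mean zero. By Lemma~\ref{orth}, $\Gamma_{t+k}=\Gamma_t$.

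Write $\xi_t=\zeta_t+\eta_t$, where $\zeta_t$ is the $\Gamma_t$-invariant part. The $\zeta_t$ take finitely many values. The $\eta_t$ are non-zero and orthogonal to every $\zeta_s$, so sums of consecutive $\eta_t$ are bounded too. Moreover $\eta_t\to0$ weakly. Indeed, a given non-trivial eigenvalue can occur in $\eta_t$ only in the form $e(m\chi_t)$, with a coefficient tending to $0$ as $|m|\to\infty$. Since $\Gamma_t$ is divisible, $m$ then determines $\chi_t$, so each $m$ serves for finitely many $t$.

Thus $T\zeta_t-\zeta_{t+1}=\eta_{t+1}-T\eta_t$ takes finitely many values and tends weakly to $0$. It therefore vanishes for all $t\geq t_0$, for some $t_0$. As before, there is $k'\geq1$ such that $\langle\eta_t,\eta_{t+k'}\rangle$ is a non-zero constant for $t\geq t_0$. Truncating the Fourier series, we find a finite $M'\geq2$ such that for each $t\geq t_0$,
\[\Gamma_{t+k'}=\Gamma_t\quad\text{and}\quad m\chi_t=m'\chi_{t+k'}\quad\text{for some }0<|m|,|m'|\leq M'.\]

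Let $L$ be a large finite integer and $\Gamma=\Gamma_{t_0}$. The homomorphisms $\chi_{t_0+ik'}$, $0\leq i<L$, generate a torsion-free group of rank one. So they are non-zero integer multiples $m_i\chi$ of a single measurable homomorphism $\chi:\Gamma\to\T$. Its image is dense, so it carries the measure of $\Gamma$ to Lebesgue measure. The ratios $m_i/m_0$ involve only primes up to $M'$ and take at least $L/M$ values. Hence for some prime $\ell$, the $\ell$-adic valuations of the $m_i$ take at least $cL^{1/M'}$ values.

Fix $v_0$ such that $2^{-v_0}$ is less than the length of every arc of every step function in the list. Select $c'L^{1/M'}$ indices $i$ whose valuations differ pairwise by at least $v_0$, and for which $u_{t_0+ik'}$ is given on one and the same $\Gamma$-orbit by a non-constant function $f_i(m_i\chi)$. Order them by decreasing valuation. Suppose that the values $f_i(m_i\theta)$ are prescribed for the first few selected indices, the last of which has valuation $v$. The set of admissible $\theta$ is invariant under adding $\ell^{-v}$. Under these additions the next $m_i\theta$ runs through a coset of a subgroup of order at least $2^{v_0}$, so it visits every arc. Each pattern of positive measure therefore has at least two extensions of positive measure. Since $u_t(j)=y_{t+j}$, the word $x$ has at least $2^{c'L^{1/M'}}$ factors of length $k'L$. This contradicts the polynomial bound on its factor complexity.
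\end{proof}

\begin{lemma}\label{rot}
There are $q\geq1$, an element $\tau$ generating a dense subgroup of $Z=\T\times\ints/q\ints$, and a right-continuous step function $F:Z\to\A$ invariant under no non-zero translation, such that $Y$ is the closure of the set of words $(F(z+j\tau))_{j\in\ints}$, $z\in Z$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{dicho} and~\ref{noodo} we may take $y$ as in (a). Put $Z=Z(y)$ and $\tau=u_1$. By Lemma~\ref{circle}, a neighbourhood of $0$ in $Z$ is isometric to a compact subset of $\mathbb R$. A locally compact group with a dense cyclic subgroup is discrete or compact \cite[Theorem 9.1]{HR}, so $Z$ is compact by Lemma~\ref{recur}. A closed subgroup contained in this neighbourhood has at most two elements, since each of its points must realize its diameter. As a compact Abelian group has arbitrarily small closed subgroups with Lie quotient, $Z$ is a Lie group. It has dimension one and a dense cyclic subgroup, so $Z\cong\T\times\ints/q\ints$. The local isometry shows that $\rho(\theta,0)$ is additive in small $\theta\geq0$, whence $\rho(\theta,0)=O(|\theta|)$ on $\T$.

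Each $z\in Z$ is represented by a word of $\F$, which depends continuously on $z$ in measure. Let $F_j(z)$ be a jointly measurable version of its letter at position $j$. The measure of $\{F_j(\cdot+\theta)\neq F_j\}$ has mean $\rho(\theta,0)$ over $j$. By Fatou's lemma, almost every $F_j$ is almost everywhere a step function. For each $z\in Z$ and $t\in\ints$, the word representing $z+t\tau$ is almost everywhere the shift by $t$ of the word representing $z$. So $(F_j(z+t\tau))_{t\in\ints}\in Y$ for almost all $(j,z)$. Let $F$ be the right-continuous version of a typical $F_j$. All its codings belong to $Y$, and they are dense by minimality. The group of translations fixing $F$ is finite by Lemma~\ref{noper}, and we pass to the quotient by it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $Z,\tau,F$ as in Lemma~\ref{rot}. These are ordinary objects, and from now on the admissible ultrafilter is arbitrary. Let $E$ be the set of discontinuities of $F$. Let $Z_t$ be the component of $Z$ containing $t\tau$, so that $Z_0=\T$. Let $Z^+$ be the union of the components on which $F$ is non-constant. Translating $F$, we may assume that $Z_0\subseteq Z^+$. We will show that $q\leq2$ and that $E$ lies in a single orbit of $\tau$.

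The set $\F$ consists of the words $w_z=(F(z+j\tau))_{0\leq j<N}$ with $z\in{}^*Z$. As $z$ moves around ${}^*Z_t$, the word $w_z$ changes at the points $\delta-j\tau$, with $\delta\in E$ and $0\leq j<N$. Counted with multiplicity, there are $L_t=|E|N/q+O(1)$ of them in ${}^*Z_t$. For $z\in{}^*Z_t$, let $\lambda(z)\in{}^*\T$ be the proportion of them lying in the arc $(t\tau,z]$. By equidistribution, $\lambda(z)$ is infinitely close to $z-t\tau$. Since no non-zero translation fixes $F$, the distance $\rho(w_z,w_{z'})$ is small if and only if $z$ and $z'$ are close. For $z,z'\in{}^*Z_t$ closer than a fixed ordinary constant, each position crosses at most one discontinuity between $z$ and $z'$, so
\begin{equation}\label{length}
d(w_z,w_{z'})=L_t\,|\lambda(z)-\lambda(z')|.
\end{equation}
Translating an arc by $\tau$ changes the number of these points in it by $O(1)$. So there are $b_t\in{}^*\T$ with
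\begin{equation}\label{shift}
\lambda(z+\tau)=\lambda(z)+b_t+O(1/N)\qquad(z\in{}^*Z_t).
\end{equation}

The successive values of $w_z$ form an $|E|$-geodesic through any given word of $\F$. By Lemma~\ref{trap}, \emph{$x$ agrees from some index on with an element of $Y$}. Let $R\geq|E|$ be as in that lemma, and let $\Omega_t$ be the set of words of $\Omega$ within $R$ of $\{w_z\,|\,z\in{}^*Z_t\}$. It is an internal connected component of the graph joining words of $\Omega$ at distance at most $R$. Its size is at least $cN$, and is $O(N)$ because balls of radius $R$ in lines have bounded size.

The group $G$ permutes the components of this graph, so the stabilizer $H_t$ of $\Omega_t$ has at most $K$ orbits on $\Omega_t$. Being an internal subgroup of $G$, it contains $U$ or fixes a point. In the first case put $\Gamma_t=U$, which acts freely on $\Omega_t$. In the second case $H_t$ has finite index in a point stabilizer, so it contains the divisible group $\Gamma_t$ of its squares, with index at most $2$. In both cases \emph{the basic subgroup $\Gamma_t$ has finitely many orbits on $\Omega_t$}. If $G_N$ is nilpotent or regular, then $G_N=U$. Two distinct words $w_z\in\Omega_t$ are then in the same $U$-orbit, so $\Gamma_t=U$.

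Let $g\in\Gamma_t$. For each $z\in{}^*Z_t$ there is $z'\in{}^*Z_t$ with $d(gw_z,w_{z'})\leq R$. By \eqref{length}, the correspondence $\lambda(z)\mapsto\lambda(z')$ preserves small distances up to $O(1/N)$. So it is within $O(1/N)$ of a rotation or a reflection on each short arc, and hence on the whole circle, which is covered by finitely many overlapping such arcs. Orientation is multiplicative in $g$ and $\Gamma_t$ has odd order, so reflections do not occur. Thus there is an internal map $a_t:\Gamma_t\to{}^*\T$ such that
\begin{equation}\label{act}
d(gw_z,w_{z'})\leq R\ \Longrightarrow\ \lambda(z')=\lambda(z)+a_t(g)+O(1/N),
\end{equation}
and $a_t(gg')=a_t(g)+a_t(g')+O(1/N)$. In particular $\bar a_t=\st a_t$ is a homomorphism. For a position $j$, regarded as an integer, put $\pi(j)=\st(j\tau)\in Z$. Apply \eqref{act} to a countable dense set of $z$ and use right-continuity. We find that for each $g\in\Gamma_t$ and almost every $j$,
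\begin{equation}\label{pos}
F(z+\bar a_t(g)+\pi(gj))=F(z+\pi(j))\qquad\text{for all }z\in Z_t.
\end{equation}

We now bound $q$. The functions $\theta\mapsto F(z+\theta)$ on $\T$, for $z\in Z^+$, fall into finitely many classes up to rotation. Choose a representative of each class, and a common multiple $m$ of the orders of their groups of rotational symmetries. Put $\Psi(z)=e(m\theta_0)$ if $F(z+\cdot)=f(\theta_0+\cdot)$ for a representative $f$, and $\Psi=0$ outside $Z^+$. Let $\psi_t(j)=\Psi(t\tau+\pi(j))$. By \eqref{pos},
\[\psi_t(gj)=e(-m\bar a_t(g))\,\psi_t(j).\]
So all positive powers of $\psi_t$ are eigenfunctions of $\Gamma_t$, and they have mean zero. The function $\psi_s\overline{\psi_t}$ has modulus $0$ or $1$ and depends only on $j$ modulo $q$. If it is not zero, some power of it has non-zero mean, by Dirichlet's approximation theorem. Lemma~\ref{orth} and divisibility therefore show that \emph{if the supports of $\psi_s$ and $\psi_t$ meet, then $\Gamma_s=\Gamma_t$ and $\bar a_s=\bar a_t$}.

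If $Z^+=Z$, put $h=1$. Otherwise the support of each $\psi_t$, being $\Gamma_t$-invariant, is up to a null set a single orbit of measure $1/2$. Two supports which meet are then equal. So the translates of $Z^+$ are equal or disjoint, $Z^+$ is a subgroup of index $2$, and we put $h=2$. In both cases $Z^+$ is the closure of $\ints h\tau$, and $\Gamma=\Gamma_t$ and $\bar a=\bar a_t$ are the same for all $t$ divisible by $h$. Thus \eqref{pos} holds for all $z\in Z^+$.

If $h=2$, the regular orbits of $\Gamma$ are, up to null sets, the even and the odd positions. By \eqref{pos}, $F(\pi(j))$ is $\Gamma$-invariant on the odd positions, so $F$ is constant outside $Z^+$. In both cases, then, $F|_{Z^+}$ is fixed by no non-zero translation of $Z^+$. Hence \eqref{pos} gives, for each $g\in\Gamma$,
\begin{equation}\label{char}
\pi(gj)=\pi(j)-\bar a(g)\qquad\text{for almost every }j\text{ divisible by }h.
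\end{equation}
In particular the set of positions divisible by $q$ is $\Gamma$-invariant up to null sets. It has measure $1/q$. Therefore \emph{$q\leq2$, and $q=1$ if $\Gamma=U$}.

We turn to the set $E$. For $t$ divisible by $h$, the function $a_{t+h}-a_t$ on $\Gamma$ is infinitesimal, and is additive up to $O(1/N)$. Take $g$ at which its absolute value is greatest. Comparing with $g^2$ shows that this value is $O(1/N)$. Now let $z,z'\in{}^*Z^+$ and $g\in\Gamma$ satisfy $gw_z=w_{z'}$. By \eqref{length}, \eqref{shift} and \eqref{act},
\begin{equation}\label{commute}
d(gw_{z+ih\tau},w_{z'+ih\tau})=O(1)\qquad\text{for each fixed }i\in\nats.
\end{equation}

Fix a large ordinary integer $l$, and cut $Z^+$ into half-open arcs at the points $\delta-ih\tau$, with $\delta\in E$ and $0\leq i<l$. Each arc $I$ is exactly the set of $z\in Z$ having a given coding $(F(z+ih\tau))_{0\leq i<l}$. Indeed, a point with the same long coding as a point of $Z^+$ is close to it, and close points separated by a cut have different codings. Hence
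\[n_I(z)=\Card\{0\leq j<N\,|\,z+j\tau\in I\}\]
is the number of positions at which the $l$ words $w_{z+ih\tau}$ carry prescribed letters. By \eqref{commute}, $n_I(z)-n_I(z')=O(1)$ whenever $z,z'\in{}^*Z^+$ and the words $w_z,w_{z'}$ lie in the same $\Gamma$-orbit. There are finitely many such orbits, and $|n_I(z+\tau)-n_I(z)|\leq1$. So $n_I$ takes finitely many values on ${}^*Z$. By the same inequality and minimality, these values form an interval.

Let $\mathrm{osc}(n)$ be the oscillation in $z$ of $\Card\{0\leq j<n\,|\,z+j\tau\in I\}$. We have shown that $\mathrm{osc}(N)$ is finite for every admissible ultrafilter. So there is no sequence $n_k\in P_k$ with $\mathrm{osc}(n_k)>k$, which means that $\mathrm{osc}$ is bounded on some $P_k$. Being subadditive, it is bounded, by \eqref{basis}. Apply Proposition~\ref{kesten} to the rotation by $\alpha=q\tau$ of the component containing $I$. It shows that the endpoints of $I$ lie in the same orbit. This holds for all the arcs, so all the cuts in $Z_0$ lie in one orbit. Each $\delta\in E$ gives a cut in $Z_0$. Thus \emph{$E$ lies in a single orbit of $\tau$}.

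Every element of $Y$ is a coding by $F$ or by its left-continuous version. With the appropriate version, $x$ therefore has a suffix $(F(z+j\tau))_{j\geq0}$ with $z\in\T$. The step function $\theta\mapsto F(\theta)\cdots F(\theta+(q-1)\tau)$ from $\T$ to $\A^q$ has its discontinuities among $\delta_0,\delta_0-\alpha,\ldots,\delta_0-(k+1)\alpha$, for some $\delta_0$ and $k$. Let $s$ be the Sturmian word coding the orbit of $z$ under $\alpha$ by the two arcs with endpoints $\delta_0$ and $\delta_0-\alpha$, with the same convention at the endpoints. The arcs cut out by the $k+2$ points above correspond to the factors of $s$ of length $k+1$. Hence $x$ is a Sturmian coding of width $q$. Here $q\leq2$, and $q=1$ for nilpotent or regular groups.
\end{proof}

We now prove the converse. In width $1$ the construction extends to codings that of \cite{CPZ}, where the cycles are described as discrete exchanges of three intervals.

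\begin{proof}[Proof of Theorem~\ref{converse}]
Let $q\in\{1,2\}$ be the width and $\alpha$ the slope of $s$. The prefix $w$ accounts for at most $|w|$ factors of each length, so we may ignore it. Every other factor of length $qm$ has the form
\[f(\theta)f(\theta+\alpha)\cdots f(\theta+(m-1)\alpha),\]
where $f:\T\to\A^q$ is one of $q$ step functions, each having its discontinuities in one orbit of $\alpha$. Let $\sigma_0$ be the $m$-cycle sending $i$ to the index $i'$ for which $i'\alpha$ follows $i\alpha$ on the circle, among $0,\alpha,\ldots,(m-1)\alpha$. Define $\sigma(qi+j)=q\sigma_0(i)+j$ for $0\leq j<q$.

Read along $\sigma_0$, the $m$ blocks of the factor form a cyclic succession of constant runs, one for each arc of $f$. The length of a run is the number of points $\theta+i\alpha$ in the arc, which takes boundedly many values by Proposition~\ref{kesten}. The function $f$ and these lengths determine the factor up to a power of $\sigma$. So the factors of length $qm$ meet boundedly many orbits of $\langle\sigma\rangle$. This settles the case $q=1$, and shows in both cases that $x$ has bounded Abelian complexity.

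Let $q=2$, so that $\sigma$ is a product of two disjoint $m$-cycles, and let $n\geq5$. If $n=2m$, let $G_n$ be the transitive Abelian group generated by $\sigma$ and the involution exchanging $2i$ and $2i+1$ for all $i$.

If $n=2m+1$ is prime, let $\sigma$ fix the last position. This multiplies the number of orbits by at most $\Card\A$. Now $\sigma$ has the cycle type of multiplication by a generator of the squares of $\mathbb F_n^*$. So it lies in a conjugate of $\AGL_1(\mathbb F_n)$, which we take as $G_n$.

If $n=ab$ with $a,b\geq3$ odd, take $m=a(b-1)/2$. The orbits of $\sigma^{(b-1)/2}$ divide the first $2m$ positions into $b-1$ blocks of size $a$, and the last $a$ positions form one more block. Let $G_n\cong S_a\wr S_b$ be the stabilizer of this partition. It contains $\sigma$ and all permutations of the last block. Since the Abelian complexity is bounded, the factors meet boundedly many of its orbits.

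In each case $G_n$ is transitive and does not contain $\Alt_n$.
\end{proof}

Combining the two theorems we obtain:

\begin{corollary}
An aperiodic word has bounded complexity for some properly transitive sequence if and only if it is a Sturmian coding of width $1$ or $2$. It has bounded complexity for some sequence of transitive Abelian groups if and only if it is a Sturmian coding of width $1$.
\end{corollary}

The following consequence applies, for instance, to the Thue--Morse and Tribonacci words.

\begin{corollary}
Suppose that $\Card\Fact_x(n)-n$ is not bounded above. If the groups $G_n$ are transitive and $p_{\omega,x}$ is bounded, then $G_n$ is $\Alt_n$ or $S_n$ for infinitely many primes $n$.
\end{corollary}

For a given sequence of groups, relation \eqref{char} can be used to rule out the Sturmian codings as well. The next result contains Theorem~1 of \cite{CFSZ}, which is the case of the translations, and also covers the dihedral groups.

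\begin{corollary}
For each $n$, let $G_n$ be a group of permutations of the form $j\mapsto aj+b\bmod n$. Then $p_{\omega,x}$ is bounded if and only if $x$ is ultimately periodic.
\end{corollary}

\begin{proof}
Ultimately periodic words have bounded factor complexity. For the converse we may take $G_n$ to be the full affine group of $\ints/n\ints$, so that $\omega$ is properly transitive. Suppose that $x$ is aperiodic and $p_{\omega,x}$ is bounded. We follow the proof of Theorem~\ref{main} with the natural labelling of the positions.

If $\Gamma\neq U$, it contains an element $g$ with multiplier $4$. Then $gj-4j$ is constant on an interval of positions of positive measure. By \eqref{char}, $3\pi(j)$ is constant for almost all multiples $j$ of $h$ in this interval, contrary to equidistribution.

So $\Gamma=U$ for every admissible ultrafilter, $q=1$, and $\tau\in\T$ is irrational. Let $g$ be the translation by $(N-1)/2$. Then $gj-j$ takes two values differing by $N$, each on a set of measure $1/2$. By \eqref{char}, $N\tau$ is infinitesimal. As this holds for every admissible ultrafilter, there is $k$ such that $|n\tau|<1/10$ for all $n\in P_k$. By \eqref{basis}, $|M\tau|<3/10$ for all large $M\equiv-3\pmod{k!}$. This is impossible, since these points are dense in $\T$.
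\end{proof}

\end{document}
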